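\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage,booktabs}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\X}{\mathbf X}
\newcommand{\Lg}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title{The threshold for $k$-dominant skylines of random samples,\\ for every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For fixed $k<d$, the $k$-dominant skyline of $n$ random points in $[0,1]^d$ is empty with high probability. Hwang, Tsai and Chen located the dimension at which its expected size becomes unbounded in the case $k=d-1$, and left the other values of $k$ open. We determine the threshold for all $k$ and $d$, with no restriction on their growth with $n$, and in distribution as well as in the mean. For $d/2<k<d$ there are explicit numbers $n_*$ and $\eps_*$, depending on $d$ and $k$, such that the skyline is empty with probability $\exp(-(n_*/n)^{\eps_*})+o(1)$. Its size is asymptotically Poisson at the threshold, and is concentrated whenever its mean is large. The threshold comes from an asymptotic formula for the mean that is uniform in $n$, $d$ and $k$ over a wide range. This formula also corrects the critical constant for $k=d-1$, and gives the probability of a Condorcet winner when the numbers of voters and alternatives grow at arbitrary rates.
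\end{abstract}

\noindent\emph{Key words.} Skyline, partial dominance, maxima, threshold phenomena, Poisson approximation, saddle-point method, Condorcet winner.

\section{Introduction}

A skyline query returns the records of a multivariate data set that no other record beats in every attribute \cite{BKS}. When there are many attributes, almost all records qualify. Chan et al.\ \cite{CJTTZ} therefore proposed to discard a record as soon as another one beats it in $k$ of the $d$ attributes. The user must then choose $k$, and a value that is too small returns nothing. We determine, for uniformly random data, which values of $k$ return something.

\paragraph{Skylines and $k$-dominant skylines}
Take $n$ independent uniform points in $[0,1]^d$; ties may be ignored. A point $\y$ \emph{$k$-dominates} $\x$ if $y_j<x_j$ for at least $k$ indices $j$. The \emph{$k$-dominant skyline} consists of the sample points that are $k$-dominated by no other, and $M_{d,k}(n)$ is its size. This number is nondecreasing in $k$. The case $k=d$ is the ordinary skyline, which is never empty.

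\paragraph{The cardinality of $k$-dominant skylines}
For fixed $d$, the mean of $M_{d,d}(n)$ is asymptotic to $(\log n)^{d-1}/(d-1)!$ \cite{BNS}, whereas $\E[M_{d,k}(n)]\to0$ for $k<d$; see \cite{BO,BHI} and \cite[Theorem~1]{HTC}. Hwang, Tsai and Chen \cite[Theorem~8]{HTC} found that $\E[M_{d,d-1}(n)]$ passes from zero to infinity when $d$ is within a bounded distance of $\sqrt{2\log n/W(2\log n)}$, where $W$ is the Lambert function. They left open whether other values of $k$ have a threshold, and whether the mean admits an approximation uniform in $n$, $d$ and $k$.

\paragraph{Threshold phenomena}
We prove the following as $n\to\infty$, with $k<d$ depending on $n$ in any way.
\begin{enumerate}
\item \emph{Location.} If $k\le\lceil d/2\rceil$, the skyline is empty with high probability. For $d/2<k<d$ there are explicit $n_*(d,k)$ and $\eps_*(d,k)$ such that
\[
 \P(M_{d,k}(n)=0)=e^{-\mu}+o(1),\qquad \mu=(n_*/n)^{\eps_*},
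\]
and the mean tends to zero, to a positive constant or to infinity exactly when $\mu$ does (Theorem~\ref{thm:threshold}). For example, the least $k$ giving a nonempty skyline is
\begin{align*}
 &d-(1+o(1))\frac{d^2}{\log n}\log\frac{\log n}{d}
 &&\text{if }\sqrt{\tfrac{\log n}{\log\log n}}\ll d\ll\log n,\\
 &\frac d2+\Bigl(1-\frac1{\sqrt2}+o(1)\Bigr)\sqrt{\frac{d\log n}{3}}
 &&\text{if }d\gg\log n .
\end{align*}
\item \emph{Distribution.} The variable $M_{d,k}(n)$ is asymptotically Poisson whenever its mean is bounded, and is asymptotic to its mean in probability whenever the mean tends to infinity (Theorem~\ref{thm:poisson}). The results of \cite{HTC} for the hypercube concern only the mean.
\item \emph{Uniform estimate.} For $d\to\infty$ and all $d/2\le k<d$, we give an asymptotic formula for the mean. It holds from an explicit sample size onwards, and this size lies well below the threshold (Theorem~\ref{thm:mean}). For $k=d-1$ it shows that the critical constant $e^{-\gamma}/(2-e^{-1/e})$ of \cite{HTC} should be $e^{-\gamma-1/e}$.
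\end{enumerate}

\paragraph{Related works}
For ordinary skylines in growing dimension, the mean was studied in \cite{Hwang,JZ}, and limit laws for the number of dominated points in \cite{IJ,BIJM}. Schibler and Suri \cite{SS} give worst-case and average-case bounds for $k$-dominant skylines. If the coordinates are read as voters, then $\E[M_{d,\lceil d/2\rceil}(n)]$ is the probability of a Condorcet winner under impartial culture. Its asymptotics were found by May \cite{May} for $d=3$ and by Sauermann \cite{Sau} for every fixed odd $d$. Pittel \cite{Pittel} considered $d\gg n^4$ and asked whether this condition can be relaxed. Corollary~\ref{cor:condorcet} needs no relation between $d$ and $n$. Our estimate of the mean uses exponential tilting as in Bahadur and Rao \cite{BR}, with an integration over the tilt in the spirit of Siegmund and Yakir \cite{SY}.

\paragraph{Organization of the paper}
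Section~\ref{sec:cube} estimates the volume of the region that $k$-dominates a point. Section~\ref{sec:poisson} proves the Poisson law and the concentration. The uniform estimate is derived in Section~\ref{sec:mean}, its technical parts being deferred to two appendices. The threshold is established in Section~\ref{sec:threshold}. Section~\ref{sec:fin} gives numerical values and lists what remains open.

\section{Random samples from hypercubes}\label{sec:cube}

Throughout, $1\le k<d$ and
\[
 M:=M_{d,k}(n),\quad r:=d-k,\quad \beta:=\frac{2k-d}{d},\quad L:=\log n,\quad \theta_t:=1-e^{-2t}.
\]
The letters $c,C$ denote positive absolute constants, $\asymp$ means equality up to such factors, and $\varphi$ is the standard normal density. Limits are taken along arbitrary sequences with $n\to\infty$, and we pass to subsequences freely.

Let $B_k(\x)$ be the set of points that $k$-dominate $\x\in(0,1)^d$. Its volume is $B=B(\x)=\Pr(S\ge k)$, where $S$ is a sum of independent Bernoulli variables with means $x_j$. With $\x$ uniform,
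\begin{equation}\label{EM}
 \E[M]=n\,\E[(1-B)^{n-1}]\ge \frac ne\,\P(B\le1/n).
\end{equation}
For real $t$, put
\begin{gather*}
 \xi_j(t):=-\log\bigl(x_je^t+(1-x_j)e^{-t}\bigr),\qquad p_j(t):=x_je^{t+\xi_j(t)},\qquad q_j(t):=1-p_j(t),\\
 G(t):=(2k-d)t+\sum_j\xi_j(t),\qquad V(t):=\sum_jp_j(t)q_j(t).
\end{gather*}
Then $G(0)=0$ and
\begin{equation}\label{Gder}
 G'=2\Bigl(\sum_jq_j-r\Bigr),\qquad G''=-4V,\qquad |V'|\le2V.
\end{equation}
So $G$ has a unique maximum point $t_\x$, at which $\sum q_j=r$ and $V\le r$. Let $T_t$ be a sum of independent Bernoulli variables with means $q_j(t)$. Tilting $S$ gives, for every $t$,
\begin{equation}\label{BH}
 B=e^{-G(t)}H(t),\qquad H(t):=\sum_{0\le i\le r}e^{-2ti}\Pr(T_t=r-i).
\end{equation}
In particular, $B\le e^{-G(t)}$ for $t\ge0$.

\begin{lmm}\label{lem:H}
If $t_\x\le0$, then $B\ge c$. If $t=t_\x\ge0$ and $V=V(t)$, then
\[
 H(t)\ge\frac{c}{1+\theta_t\sqrt V},\qquad\text{and}\qquad
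 H(t)\sim\frac1{\theta_t\sqrt{2\pi V}}\quad\text{as }\theta_t\sqrt V\to\infty .
\]
\end{lmm}
\begin{proof}
We use two classical facts about a sum of independent Bernoulli variables with integer mean $r$ and variance $V$; see \cite{Pitman}. Its mode is $r$, and it takes the value $r-i$ with probability $V^{-1/2}\varphi(i/\sqrt V)+O(1/V)$, uniformly in $i$. For bounded $V$, the first fact and Chebyshev's inequality give $\Pr(T_t=r)\ge c$. For large $V$, the second gives the lower bound on summing over $i\le\sqrt V$. It also gives the asymptotic formula, because the weights $\theta_te^{-2ti}$ form a distribution with mean at most $1/\theta_t=o(\sqrt V)$. If $t_\x\le0$, then $x_j\ge p_j(t_\x)$ for all $j$. Hence $B$ is at least its value at the point $(p_j(t_\x))_j$, to which the case $t=0$ applies.
\end{proof}

\section{Poisson law and concentration for $M_{d,k}(n)$}\label{sec:poisson}

\begin{thm}[Limit laws for arbitrary $d$ and $k$]\label{thm:poisson}
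Let $n\to\infty$ and $1\le k<d$. If $\E[M]\to\mu_0<\infty$, then $M$ converges in distribution to a Poisson variable with mean $\mu_0$. If $\E[M]\to\infty$, then $M/\E[M]\to1$ in probability. If $k\le\lceil d/2\rceil$, then $\E[M]\to0$.
\end{thm}

The proof needs no estimate of the mean. The first lemma will show that most skyline points have $B=O(1/n)$, and the second that their dominating regions hardly overlap.

\begin{lmm}\label{lem:doubling}
Let $k\ge d/2$ and $F(y):=\P(B/(1-B)\le y)$. Then $F(\alpha y)\le\alpha^3F(y)$ for $\alpha\ge1$ and $y>0$.
\end{lmm}
\begin{proof}
Consider the vector field $\mathbf v=(x_j(1-x_j))_j$ on $(0,1)^d$, whose flow tilts $S$ exponentially. The derivative of $\log(B/(1-B))$ along $\mathbf v$ is
\[
 \Delta:=\E[S\mid S\ge k]-\E[S\mid S<k]\ge1,
\]
and that of $\Delta$ is $\Var(S\mid S\ge k)-\Var(S\mid S<k)$. Therefore
\[
 \operatorname{div}\frac{\mathbf v}{\Delta}\le\frac{d-2\E[S]}{\Delta}+\frac{\Var(S\mid S<k)}{\Delta^2}.
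\]
The first term is at most $2$, since $d\le2k$ and $k-\E[S]\le\Delta$. Let $U$ have the law of $k-S$ given $S<k$. This law is log-concave on the positive integers, so $\Pr(U>i+j)\le\Pr(U>i)\Pr(U>j)$. Summing over $i,j\ge0$ gives $\Var U\le(\E U)^2\le\Delta^2$. The divergence is thus at most $3$. In time $\log\alpha$, the flow of $\mathbf v/\Delta$ maps $\{B/(1-B)\le y\}$ onto $\{B/(1-B)\le\alpha y\}$, and Liouville's formula finishes the proof.
\end{proof}

\begin{lmm}\label{lem:overlap}
Fix $K\ge1$, and let $\X,\X'$ be independent and uniform in $\A:=\{\x:B(\x)\le K/n\}$. If $n,d\to\infty$ and $k\ge d/2$, then $\E|B_k(\X)\cap B_k(\X')|=o(1/n)$.
\end{lmm}
\begin{proof}
For large $n$, every $\x\in\A$ has $t=t_\x>0$. Evaluate all quantities at this $t$, and put
\[
 R(\x):=(1-e^{-t})^2\sum_jp_j(1-x_j).
\]
Since $1-x_j\ge q_j$, Lemma~\ref{lem:H} gives
\begin{equation}\label{GR}
 e^{-G(t)}\le C\bigl(1+\sqrt{R(\x)}\bigr)K/n .
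\end{equation}
Let $f_{\x,j}$ be the probability density on $(0,1)$ that equals $e^{\xi_j+t}$ to the left of $x_j$ and $e^{\xi_j-t}$ to the right. On $B_k(\x)$ we have $\prod_jf_{\x,j}(y_j)\ge e^{G(t)}$. So, if $R(\x')\le R(\x)$,
\[
 |B_k(\x)\cap B_k(\x')|\le\frac{CK}{n}\bigl(1+\sqrt{R(\x)}\bigr)\prod_j\int_0^1\sqrt{f_{\x,j}f_{\x',j}}.
\]
Each factor is at most $1$. Let $\delta_j:=x_j(1-x_j)/4$. If $|x_j'-x_j|\ge\delta_j$, then $f_{\x',j}$ is constant on $(x_j-\delta_j,x_j+\delta_j)$, whatever the other coordinates of $\x'$ are. In that case
\[
 1-\int\sqrt{f_{\x,j}f_{\x',j}}=\frac12\int\bigl(\sqrt{f_{\x,j}}-\sqrt{f_{\x',j}}\bigr)^2\ge\frac{(1-e^{-t})^2p_j(1-x_j)}{16}.
\]
As $\A$ is a down-set, the conditional density of $X'_j$ given $X'_1,\dots,X'_{j-1}$ is nonincreasing. Hence $|X'_j-x_j|<\delta_j$ has conditional probability at most $2\delta_j/(x_j+\delta_j)\le1/2$. The product therefore has mean at most $e^{-R(\x)/32}$, and by symmetry
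\[
 n\,\E|B_k(\X)\cap B_k(\X')|\le CK\,\E\Bigl[\bigl(1+\sqrt{R(\X)}\bigr)e^{-R(\X)/32}\Bigr].
\]
It remains to show that $R(\X)\to\infty$ in probability. If $t\le1$, then
\[
 G(t)\le tG'(0)=2t\sum_j(p_j-x_j)=2t\theta_t\sum_jp_j(1-x_j)\le CR(\x),
\]
and \eqref{GR} forces $R(\x)\to\infty$. If $t>1$, then $\sum p_j=k$ gives $R(\x)\ge c\,(k-\#\{j:x_j>7/8\})$. By the monotonicity of the conditional densities, this count is stochastically smaller than a binomial variable with parameters $d$ and $1/8$. So it is at most $d/4$ with high probability, and then $R(\X)\ge cd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
The case $\mu_0=0$ is trivial. Suppose first that $k\ge d/2$ and $\liminf\E[M]>0$. Then $d\to\infty$, because the mean tends to zero for fixed $k<d$ \cite[Theorem~1]{HTC}. Let $M_K$ count the skyline points in $\A$. By Lemma~\ref{lem:doubling}, $\P(B\le j/n)\le(2j)^3\,\P(B\le1/n)$ for $1\le j\le n/2$. Splitting \eqref{EM} according to the integer part of $nB$, we get
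\begin{equation}\label{truncM}
 \E[M-M_K]\le C\,\E[M]\sum_{j\ge K}j^3e^{-j/2}+o(1).
\end{equation}
For a large fixed integer $K$, it follows that $n|\A|\ge\E[M_K]$ is bounded away from zero.

Let $\X_1,\X_2,\dots$ be independent and uniform in $\A$, and put $f(\y):=\P(\y\in B_k(\X_1))$. Lemma~\ref{lem:overlap} says that $\int f^2=o(1/n)$, so
\[
 \P(\X_2\in B_k(\X_1))=\frac1{|\A|}\int_\A f\le\Bigl(\frac1{|\A|}\int f^2\Bigr)^{1/2}\to0.
\]
Fix $i$. The event $\mathcal E$ that none of $\X_1,\dots,\X_i$ $k$-dominates another thus has probability $1-o(1)$. By Lemma~\ref{lem:overlap} and $nB(\X_j)\le K$, the $i$th factorial moment of $M_K$ is
\[
 \frac{n!\,|\A|^i}{(n-i)!}\,\E\Bigl[\mathbf 1_{\mathcal E}\Bigl(1-\Bigl|\bigcup_{j\le i}B_k(\X_j)\Bigr|\Bigr)^{n-i}\Bigr]
 \sim\bigl(n|\A|\,\E[e^{-nB(\X_1)}]\bigr)^i\sim\E[M_K]^i .
\]
The method of moments and Chebyshev's inequality give the two limit laws for $M_K$. Letting $K\to\infty$ in \eqref{truncM} gives them for $M$.

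Finally, if $k=\lceil d/2\rceil$, then one of any two points $k$-dominates the other, so $M\le1$. This excludes a Poisson limit with positive mean, whence $\E[M]\to0$. Smaller $k$ follow by monotonicity.
\end{proof}

\section{Uniform asymptotic estimates for $\E[M_{d,k}(n)]$}\label{sec:mean}

Let $d/2\le k<d$, and put
\[
 h(z):=\log\frac{\sinh z}{z},\qquad \Lg(z):=h'(z)=\coth z-\frac1z .
\]
For $z\ge0$ we have $z\Lg'(z)\le\Lg(z)\asymp\min(z,1)$, $\Lg'(z)\asymp(1+z)^{-2}$ and $\Lg''(z)=O((1+z)^{-3})$. Moreover, $\Lg'(z)$ decreases and $z^2\Lg'(z)=1-z^2/\sinh^2z$ increases.

For uniform $\x$ and $t>0$, the $\xi_j(t)$ are independent with density $e^{-\xi}/(2\sinh t)$ on $(-t,t)$. Hence
\begin{equation}\label{Phi}
 \Phi(t,u):=\log\E\bigl[e^{(1+u)(G(t)-L)}\bigr]=(1+u)(d\beta t-L)+d\bigl(h(ut)-h(t)\bigr).
\end{equation}
Let $\P_{t,u}$ be the law of $\x$ tilted by $e^{(1+u)G(t)}$. Under it, the $\xi_j(t)$ are independent with density proportional to $e^{u\xi}$ on $(-t,t)$. The saddle-point equations $\Phi_t=\Phi_u=0$ at $(t,u)=(\tau,\eps)$ are
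\begin{align}
 (1+\eps)\beta+\eps\Lg(\eps\tau)&=\Lg(\tau),\label{S1}\\
 d\tau\bigl(\beta+\Lg(\eps\tau)\bigr)&=L.\label{S2}
\end{align}
There $\Phi_{tt}=-da$, $\Phi_{tu}=db$ and $\Phi_{uu}=dv$, with
\[
 a:=\Lg'(\tau)-\eps^2\Lg'(\eps\tau),\qquad b:=\beta+\Lg(\eps\tau)+\eps\tau\Lg'(\eps\tau),\qquad v:=\tau^2\Lg'(\eps\tau).
\]
Put $D:=av+b^2$. For each positive $\tau\ge\Lg^{-1}(\beta)$, equation \eqref{S1} has a unique root $\eps\in[0,1]$, since its left side increases in $\eps$. This root has derivative $a/b\ge0$ in $\tau$, and the left side of \eqref{S2} then has derivative $dD/b>0$. So the system has a unique solution in $(0,\infty)\times[0,1]$ whenever
\begin{equation}\label{range}
 L\ge L_0:=(2k-d)\,\Lg^{-1}(\beta).
\end{equation}
The function $\Psi(L):=L+\Phi(\tau,\eps)$ satisfies
\begin{equation}\label{Psi}
 \Psi'(L)=-\eps,\qquad \Psi''(L)=-\frac{a}{dD}\le0 .
\end{equation}
Thus \eqref{range} is the range in which $\Psi$ decreases. For $k=d-1$ it is roughly $d\le\sqrt{2\log n}$.

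Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$, let $o_i:=(U_1\cdots U_i)^{1/r}$, and let $e_r$ be the $r$th elementary symmetric function. Define
\[
 \kappa_r:=2\,\E\Bigl[\frac1{e_r(1,o_1,o_2,\dots)}\Bigr].
\]
For $r=1$, the sum $\sum o_i$ has the Dickman density $f$, which satisfies $f(1)=e^{-\gamma}$ and $(1+x)f'(1+x)=-f(x)$. Hence $\kappa_1=2e^{-\gamma}$. Finally, put
\begin{gather*}
 \lambda:=1+\eps,\qquad \bar V:=\frac1{2+\eps}\Bigl(r-\frac{2k-d}{e^{2\tau}-1}\Bigr),\\
 A:=\frac{\kappa_r\Gamma(\lambda)}{d}\sqrt{\frac{2\lambda\bar V}{\pi D}}\;\Bigl(\theta_\tau\sqrt{2\pi\bar V}\Bigr)^{\lambda}.
\end{gather*}

\begin{thm}[Uniform estimate in $n$, $d$ and $k$]\label{thm:mean}
As $n,d\to\infty$, uniformly for $d/2\le k<d$ in the range \eqref{range},
\begin{equation}\label{main}
 \E[M]\sim Ae^{\Psi(L)}=A\,n^{-\eps}e^{\lambda(2k-d)\tau}\Bigl(\frac{\sinh\eps\tau}{\eps\sinh\tau}\Bigr)^d .
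\end{equation}
Moreover, $\kappa_r\to1$ as $r\to\infty$.
\end{thm}

We first record the orders of magnitude involved. Write
\begin{gather*}
 m:=\min(\tau,1),\qquad \ell:=\min(\tau,1/\eps),\qquad N:=m\sqrt d,\\
 \sigma:=\sqrt{dv},\qquad w:=\frac{\sigma}{d\sqrt D},\qquad g:=\theta_\tau\sqrt r .
\end{gather*}

\begin{lmm}\label{lem:orders}
We have $\E_{\tau,\eps}[V(\tau)]=\bar V$ and
\begin{gather*}
 L\asymp d\tau m,\quad b\asymp\sqrt D\asymp m,\quad v\asymp\ell^2,\quad a=O(m^2/\tau^2),\\
 r\asymp\bar V\asymp dm/\ell,\quad w\asymp\ell/N,\quad g=O(N),\quad N=O(\sqrt L).
\end{gather*}
If $n,d\to\infty$, then $N\to\infty$, $g\ge c$, $cN\le\sigma\le CN^3$, $w\sqrt r\ge c$ and $w=o(\tau)$. If also $r\to\infty$, then $g\to\infty$.
\end{lmm}
\begin{proof}
By \eqref{S1}, $\Lg(\tau)/2\le\beta+\Lg(\eps\tau)\le2\Lg(\tau)$, which gives the orders of $L$ and $b$. Those of $a$, $v$ and $D$ follow from $0\le a\le\Lg'(\tau)$ and $\Lg'(z)\asymp(1+z)^{-2}$. Under $\P_{t,\eps}$, the variable $q_j=(e^{\xi_j}-e^{-t})/(2\sinh t)$ has density
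\begin{equation}\label{qdens}
 C_t\,(1-\theta_t+\theta_tq)^{\eps-1}\quad(0<q<1),\qquad C_t:=\eps\theta_t/\theta_{\eps t}.
\end{equation}
So $\E_{t,\eps}[q_j]/C_t$ and $\E_{t,\eps}[p_jq_j]/C_t$ are positive continuous functions of $(\theta_t,\eps)\in[0,1]^2$. At $t=\tau$ we have $C_\tau\asymp m/\ell$, and $\Phi_t=0$ means that $d\,\E_{\tau,\eps}[q_j]=r$. Integrating the derivative of $q(1-q)(1-\theta_\tau+\theta_\tau q)^\eps$ over $(0,1)$ then gives $d\,\E_{\tau,\eps}[p_jq_j]=\bar V$. For the remaining claims, distinguish two cases. If $\tau\le1$, then $\ell=m=\tau$, $r\asymp d$ and $N^2\asymp L$. If $\tau\ge1$, then $N=\sqrt d$, $g\asymp\sqrt r$ and $\ell\asymp d/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The difficulty is that $t_\x$ may fluctuate too much for a single tilt to suffice. We therefore integrate over $t$. Put
\[
 \chi:=\mathbf 1\{0<t_\x\le t\le t_\x+r^{-1/2}\},\qquad s:=\frac{t-\tau}{w},\qquad Y:=G(t)-L+\log g .
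\]
Since $\sqrt r\int_0^\infty\chi\dd t=\mathbf 1\{t_\x>0\}$, we have exactly
\[
 \E\bigl[(1-B)^{n-1};\,t_\x>0\bigr]=\Omega J,\qquad \Omega:=\frac{\sqrt r\,g^\lambda e^{\Phi(\tau,\eps)}}{d\sqrt D},
\]
where
\begin{equation}\label{J}
 J:=\int_{-\tau/w}^\infty e^{\Phi(t,\eps)-\Phi(\tau,\eps)}\,\sigma\,\E_{t,\eps}\bigl[\chi e^{-\lambda Y}(1-B)^{n-1}\bigr]\dd s .
\end{equation}
The function $\Phi(\cdot,\eps)$ is concave with its maximum at $\tau$, so $\Phi(\tau,\eps)\ge\Phi(0,\eps)\ge-2L$. Lemma~\ref{lem:orders} now gives $\Omega\ge c/(n^2L)$. By Lemma~\ref{lem:H}, the points with $t_\x\le0$ contribute at most $(1-c)^{n-1}=o(\Omega)$.

With $\nu:=\bar V/r\asymp1$, we have $Ae^{\Psi(L)}=\kappa_r\,n\Omega J_0$, where
\[
 J_0:=\Gamma(\lambda)(2\lambda\nu/\pi)^{1/2}(2\pi\nu)^{\lambda/2}\asymp1 .
\]
Appendix~A shows that $J$ comes from bounded $s$ and $Y$. Appendix~B evaluates this part and proves that
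\begin{equation}\label{Jlim}
 J\sim J_0\ \text{ if }r\to\infty,\qquad J\sim\kappa_rJ_0\ \text{ if $r$ is fixed}.
\end{equation}
By a diagonal argument, the second relation also holds when $r\to\infty$ slowly enough. Comparison with the first gives $\kappa_r\to1$, and \eqref{main} follows.
\end{proof}

In particular, Lemma~\ref{lem:orders} gives
\begin{equation}\label{Aorder}
 A\asymp(r/d)\,g^\eps .
\end{equation}

\begin{cor}[Condorcet winners]\label{cor:condorcet}
Let $\iota:=d\bmod2$, and let $t>0$ solve $dt\Lg(t)+\iota t=\log n$. As $n,d\to\infty$ at arbitrary rates, the probability that one of $n$ alternatives beats every other by a strict majority of $d$ independent uniformly random rankings is asymptotic to
\[
 \sqrt{\frac{2\pi d}{27}}\;\frac{(1-e^{-2t})^2e^{2\iota t}}{n\bigl(\Lg(t)+t\Lg'(t)\bigr)} .
\]
For $d\gg\log n$, this is asymptotic to $\sqrt{8\pi\log n}/n$.
\end{cor}
\begin{proof}
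The probability is $\E[M]$ with $2k-d=\iota$, and \eqref{range} holds for large $n$. For $\iota=0$ we have $\eps=1$, $\tau=t$, $a=0$ and $\bar V=d/6$, and \eqref{main} is the stated formula. For $\iota=1$, \eqref{S1} gives $1-\eps=O(1/(dm))$. As $v\asymp m^2$, we get $\Phi(\tau,1)-\Phi(\tau,\eps)=O(1/d)$ and $\Phi_u(\tau,1)=O(m)$. The latter implies $\tau-t=O(m\tau/L)=O(1/d)$. So $\Psi(L)=2t-L+o(1)$. Since $g^{1-\eps}\to1$ and $1/d=o(m)$, the factor $A$ has the same asymptotic form as for $\iota=0$. If $d\gg L$, then $t\sim\sqrt{3L/d}$.
\end{proof}

The last estimate is incompatible with the super-polynomial decay stated in \cite[Theorem~1.1(b)]{Pittel}.

\section{Threshold phenomenon for $M_{d,k}(n)$}\label{sec:threshold}

Let $0<\beta<1$ and $h^*(z):=z\Lg(z)-h(z)\ge0$. By \eqref{S2}, the equation $\Psi=0$ reads
\begin{equation}\label{S3}
 \beta\tau=h(\tau)+h^*(\eps\tau).
\end{equation}
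We have $\Psi(L_0)=dh^*(\Lg^{-1}(\beta))>0$, and $\eps$ is positive and nondecreasing for $L>L_0$. By \eqref{Psi}, the system \eqref{S1}, \eqref{S3} therefore has a unique solution $(\tau_*,\eps_*)$ with $\tau_*>0$ and $0<\eps_*<1$. It depends smoothly on $\beta$ alone. Let $A_*$ be the value of $A$ at this solution, and define
\begin{gather*}
 \psi(\beta):=\tau_*\bigl(\beta+\Lg(\eps_*\tau_*)\bigr),\qquad L_*:=d\psi(\beta),\\
 n_*:=A_*^{1/\eps_*}e^{L_*},\qquad \mu:=(n_*/n)^{\eps_*}.
\end{gather*}

\begin{thm}[Threshold phenomenon for all $k$]\label{thm:threshold}
Let $n\to\infty$, and let $d/2<k<d$ depend on $n$ in any way. Then
\[
 \E[M]\to\begin{cases}0,&\text{if }\mu\to0;\\ \mu_0,&\text{if }\mu\to\mu_0\in(0,\infty);\\ \infty,&\text{if }\mu\to\infty.\end{cases}
\]
In the three cases respectively, $M=0$ with high probability, $M$ is asymptotically Poisson with mean $\mu_0$, and $M\to\infty$ in probability. In particular, $\P(M=0)=e^{-\mu}+o(1)$. Moreover:
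\begin{enumerate}
\item[(i)] $\E[M]\sim\mu$ whenever $\log\mu=O(\log\log n)$;
\item[(ii)] for fixed $\delta>0$, $\mu\to0$ if $L\ge(1+\delta)L_*$, and $\mu\to\infty$ if $L\le(1-\delta)L_*$.
\end{enumerate}
\end{thm}

We need the behavior of the solution at the two ends of the range of $\beta$.

\begin{lmm}\label{lem:ends}
The function $\psi$ is continuous and strictly increasing. As $\beta\to0$,
\[
 \eps_*\to\sqrt2-1,\qquad \tau_*\sim\frac{3\beta}{2-\sqrt2},\qquad \psi(\beta)\sim\frac{3\beta^2}{(2-\sqrt2)^2}.
\]
As $\beta=1-2r/d\to1$,
\[
 \eps_*\sim\frac rd,\qquad 2\eps_*\tau_*=\log\frac1{\eps_*}+1+o(1),\qquad \psi(\beta)\sim\frac dr\log\frac dr .
\]
\end{lmm}
\begin{proof}
We drop the stars. Implicit differentiation of $\Psi=0$ gives $\psi'=\lambda\tau/\eps>0$.

If $\beta\to0$, then $h(\tau)/\tau\le\beta$ forces $\tau\to0$. Equations \eqref{S1} and \eqref{S3} become $\beta/\tau=(1-\eps)/3+o(1)$ and $\beta/\tau=(1+\eps^2)/6+o(1)$. The first set of claims follows.

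If $\beta\to1$, then $\Lg(\tau)\ge\beta$ forces $\tau\to\infty$. With $z:=\eps\tau$ and $y:=(1-\beta)\tau$, the two equations become
\[
 z\bigl(\beta+\Lg(z)\bigr)=y-1+o(1),\qquad y+h^*(z)=\log2\tau+o(1).
\]
Hence $z\to\infty$, so that $z\Lg(z)=z-1+o(1)$ and $h^*(z)=\log2z-1+o(1)$. This gives $(1+\beta)z=y+o(1)$ and $y=\log(1/\eps)+1+o(1)$. Thus $\eps\sim(1-\beta)/2$ and $(1-\beta)z\to0$. The remaining claims follow, with $\psi\sim2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By Theorem~\ref{thm:poisson}, only the statements on the mean and on $\mu$ need proof. Here $\tau,m,N,g$ refer to the solution at $L_*$, unless an argument $L$ is shown. By Lemma~\ref{lem:ends} and continuity, uniformly in $\beta$,
\begin{equation}\label{epsorder}
 \eps_*\asymp r/d,\qquad \eps_*\tau/m\asymp\log(ed/r).
\end{equation}
For $d\to\infty$ and $L\ge L_*$, Theorem~\ref{thm:mean}, \eqref{Aorder} and the concavity of $\Psi$ give
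\begin{equation}\label{upper}
 \E[M]=O\bigl(\sqrt L\,e^{-\eps_*(L-L_*)}\bigr).
\end{equation}

Suppose first that $L_*$ is bounded. Then $\eps_*$ is bounded away from zero and $A_*$ is bounded, so $\mu$ is at most a negative power of $n$. Also $\E[M]\to0$, by \eqref{upper} if $d\to\infty$ and by \cite[Theorem~1]{HTC} if $d$ is bounded.

Suppose now that $L_*\to\infty$. Then $d\to\infty$ and $N\to\infty$. Put $\Lambda:=(\tau/m)\sqrt N$. Since $L_*\asymp N^2\tau/m$, we have $\Lambda=o(L_*)$. By \eqref{Aorder} and \eqref{epsorder},
\begin{equation}\label{window}
 \eps_*\Lambda\asymp\sqrt N\log(ed/r)\gg|\log A_*|+\log L_* .
\end{equation}

\emph{The window $|L-L_*|\le\Lambda$.} Both $\tau(L)$ and $L/\tau(L)$ are nondecreasing, so $\tau(L)\sim\tau$. Then \eqref{Psi} and Lemma~\ref{lem:orders} give $\Psi''=O(1/(d\tau^2))$, whence
\[
 \eps(L)=\eps_*\bigl(1+O(N^{-3/2})\bigr),\qquad \Psi(L)=\eps_*(L_*-L)+O(1/N).
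\]
As $\eps(L_0)=0$, the whole window lies in the range \eqref{range}. Across it, $b$, $v$ and $g$ change by factors $1+o(1)$, and so does $\bar V$, by the continuity noted after \eqref{qdens}. The product $av$ changes by $o(m^2)$, and $g^{\eps(L)-\eps_*}\to1$. Thus $A(L)\sim A_*$, and Theorem~\ref{thm:mean} gives $\E[M]\sim\mu$.

\emph{The range $L>L_*+\Lambda$.} By \eqref{window}, $\eps_*(L-L_*)\gg\log L+|\log A_*|$. So $-\log\mu\gg\log L$, and $\E[M]\to0$ by \eqref{upper}.

\emph{The range $L<L_*-\Lambda$.} Here $\log\mu\gg\log L$ by \eqref{window}, and we must show that $\E[M]\to\infty$. If $L\ge L_0$, then
\[
 \E[M]\ge c\,(r/d)\,e^{\Psi(L_*-\Lambda)}\sim c\,(r/d)\,e^{\eps_*\Lambda}\to\infty .
\]
If $L<L_0$, take $t:=L/(d\beta)$, so that $\Lg(t)\le\beta$. Under $\P_{t,0}$, the variable $G(t)-L$ is a sum of $d$ independent uniform variables on $(-t,t)$. It lies in $[0,1]$ with probability at least $c/(1+t\sqrt d)$. By \eqref{EM}, \eqref{BH} and \eqref{Phi},
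\[
 \E[M]\ge\frac ne\,\P(G(t)\ge L)\ge\frac{c\,e^{d(\beta t-h(t))}}{1+t\sqrt d}.
\]
For $t\ge1$, the exponent is at least $dh^*(t)\ge cd\log(1+t)$. For $t\le1$, we have $h(t)\le(1-c)t\Lg(t)$, so the exponent is at least $cL$, while $dt^2=O(L)$. In both cases the bound tends to infinity.

These cases prove the trichotomy and (i). They also prove (ii), since $\Lambda=o(L_*)$.
\end{proof}

For fixed $d-k$, the threshold takes a closed form.

\begin{cor}[Fixed $r=d-k$]\label{cor:fixed}
If $r$ is fixed and $n,d\to\infty$, then Theorem~\ref{thm:threshold} remains true with $\mu$ replaced by
\[
 \mu':=\frac{\kappa_r}{2}\,e^{-r/e}\Bigl(\frac kr\Bigr)^{d-1}n^{-r/k}.
\]
The transition thus occurs at $d\sim\sqrt{2r\log n/\log\log n}$.
\end{cor}
\begin{proof}
Rewrite \eqref{Phi} as
\[
 L+\Phi(t,u)=-uL+2t(ku-r)-d\log u+d\log(\theta_{ut}/\theta_t).
\]
By Lemma~\ref{lem:ends}, $de^{-2\eps_*\tau_*}\to r/e$, and $e^{-2\tau_*}$ is exponentially small in $d$. The equation $\Phi_t=0$ then gives $\eps_*=r/k+O(d^{-2})$. At $L=L_*$ and $(t,u)=(\tau_*,\eps_*)$, both $L+\Phi$ and $\Phi_u$ vanish, and $\Phi_{uu}\le d/u^2=O(d^3)$ nearby. Putting $u=r/k$ therefore yields
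\[
 (r/k)L_*=d\log(k/r)-r/e+o(1).
\]
Also $\bar V\to r/2$, $b\to2$ and $av\to0$, so $A_*\sim\kappa_rr/(2k)$. Hence $\log\mu=(1+O(1/d))\log\mu'+o(1)$. Finally, $\log\log n\asymp\log d$ in the range of (i).
\end{proof}

\noindent\textbf{Remark.} For $r=1$ we get $\mu'=e^{-\gamma-1/e}k^kn^{-1/k}$. This confirms the location of the threshold in \cite[Theorem~8]{HTC} and the oscillating functions found there. The constant, however, is $e^{-\gamma-1/e}=0.388\ldots$, and not $e^{-\gamma}/(2-e^{-1/e})=0.429\ldots$. The discrepancy arises in the appendices of \cite{HTC}, where integrals over disjoint pieces of the complement of a cube are added with alternating signs. In the notation of that paper, this produces the factor $1/(2-e^{-\rho})$ in place of $e^{-\rho}$.

\begin{cor}[The least useful $k$]
Let $k_{\min}:=\min\{k\le d:M_{d,k}(n)>0\}$. As $n\to\infty$, in probability,
\[
\begin{array}{ll}
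 k_{\min}=d, &\text{if }d\le(1-\delta)\sqrt{2L/\log L},\ \delta>0\text{ fixed};\\[2pt]
 d-k_{\min}\sim(d^2/L)\log(L/d), &\text{if }\sqrt{L/\log L}\ll d\ll L;\\[2pt]
 k_{\min}/d\to\frac12\bigl(1+\psi^{-1}(x)\bigr), &\text{if }L/d\to x\in(0,\infty);\\[2pt]
 k_{\min}-d/2\sim(1-1/\sqrt2)\sqrt{dL/3}, &\text{if }d\gg L .
\end{array}
\]
\end{cor}
\begin{proof}
We have $k_{\min}\le k$ if and only if $M_{d,k}(n)>0$. Apply Theorem~\ref{thm:threshold}(ii), and invert $L=d\psi(\beta)$ by Lemma~\ref{lem:ends}.
\end{proof}

\section{Conclusions}\label{sec:fin}

For the hypercube model, Theorems~\ref{thm:poisson} and \ref{thm:threshold} decide for every sequence $(n,d,k)$ with $n\to\infty$ whether the $k$-dominant skyline is empty, bounded or large. Although Theorem~\ref{thm:mean} assumes $d\to\infty$, it is accurate in small dimension. The table compares it, for $k=d-1$, with the simulations reported in \cite{HTC}.
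\begin{center}
\begin{tabular}{c|cccc}\toprule
$(n,d)$ & $(10^4,4)$ & $(10^4,5)$ & $(10^5,4)$ & $(10^5,5)$\\ \midrule
Formula \eqref{main} & $0.56$ & $5.0$ & $0.29$ & $3.6$\\
Simulation & $0.57$ & $4.82$ & $0.29$ & $3.61$\\ \bottomrule
\end{tabular}
\end{center}
For $n=1000$, $d=100$ and $k=55,56$, the formula with $\kappa_r$ replaced by $1$ gives about $3.1$ and $8.0$. The simulated values plotted in \cite{HTC} are about $3$ and $8$.

Two ranges away from the threshold are not covered by \eqref{main}. For $L<L_0$ we prove only that the mean tends to infinity, and for $k<d/2$ only that it tends to zero. We also give no rates of convergence, and we do not treat samples from the simplex.

\section*{Appendix A. Error analysis}

In both appendices, $n,d\to\infty$ in the range \eqref{range}. We use the following facts about log-concave densities on the line. They are preserved by convolution. Such a density is at most the reciprocal of its standard deviation, and its standardized moments are bounded by absolute constants \cite[Section~5]{LV}. If such densities converge weakly to a normal law, then they converge uniformly \cite[Proposition~2]{CS}. Under every $\P_{t,u}$, the $\xi_j(t)$ have log-concave densities, and $G(t)$ has variance $\Phi_{uu}(t,u)$.

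\begin{lmm}\label{lem:tail}
For all $t>0$ and all real $y$,
\[
 \P(G(t)\ge L+y)\le\frac C\sigma\exp\Bigl(\Phi(\tau,\eps)-\lambda y+\frac{|y|}{\sigma}-c\,\frac{|t-\tau|}{w}\Bigr).
\]
\end{lmm}
\begin{proof}
For $u\ge-1/2$, tilting and the bound on the density give
\begin{equation}\label{chernoff}
 \P(G(t)\ge L+y)\le e^{\Phi(t,u)-(1+u)y}\min\bigl(1,\,2\Phi_{uu}(t,u)^{-1/2}\bigr).
\end{equation}
If $|u-\eps|\le1/\sigma$, then $|u\tau-\eps\tau|=O((1+\eps\tau)/\sqrt d)$. Hence $\Phi_{uu}(\tau,u)\sim\sigma^2$ and $\Phi_{tu}(\tau,u)=db+O(\sqrt d)\sim db$. It follows that $\Phi_u(\tau,u)=O(\sigma)$ and $\Phi(\tau,u)=\Phi(\tau,\eps)+O(1)$.

For $t\ge\tau$, take $u=\eps-1/\sigma$. Then $\Phi_t(\tau,u)\sim-db/\sigma\le-c/w$, and $\Phi(\cdot,u)$ is concave because $|u|\le1$. So
\begin{equation}\label{decay}
 \Phi(t,u)\le\Phi(\tau,\eps)+C-c|t-\tau|/w .
\end{equation}
For $t\le\tau$, take $u=\eps+1/\sigma$. For $\eps\le u'\le u$,
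\[
 \Phi_u(t,u')\le\frac t\tau\bigl(\Phi_u(\tau,u')+L\bigr)-L\le C\sigma-\frac L\tau(\tau-t).
\]
Integrating over $u'$, and using $\Phi(t,\eps)\le\Phi(\tau,\eps)$ and $L/(\tau\sigma)\asymp1/w$, we obtain \eqref{decay} again.

If $t\ge\tau/2$, then $\Phi_{uu}(t,u)\ge c\sigma^2$, and \eqref{chernoff} gives the lemma. If $t<\tau/2$, then $|t-\tau|/w\ge cN$ while $\sigma\le CN^3$. The factor $1/\sigma$ is then gained by halving $c$ in \eqref{decay}.
\end{proof}

\begin{prop}\label{prop:trunc}
The contribution of $\{|s|>K\}\cup\{|Y|>K\}$ to \eqref{J} tends to zero as $K\to\infty$, uniformly for large $n$ and $d$.
\end{prop}
\begin{proof}
If $\chi=1$, then $G(t)\ge G(t_\x)-C$ by \eqref{Gder}, so $H(t)\ge cH(t_\x)$ by \eqref{BH}. Also $\theta_{t_\x}\le\theta_t\le\theta_\tau(1+|s|)$. By Lemma~\ref{lem:H},
\begin{equation}\label{nB}
 nB=e^{-Y}gH(t)\ge\frac{ce^{-Y}}{1+|s|}.
\end{equation}
Undo the tilt in \eqref{J}, and apply Lemma~\ref{lem:tail} with $y=j-\log g$, noting that $\log g=o(\sigma)$. The event $j\le Y<j+1$ then contributes at most
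\[
 C\exp\Bigl(-\lambda j+\frac{|j|}{\sigma}-c|s|-\frac{ce^{-j}}{1+|s|}\Bigr)
\]
to the integrand. As $1\le\lambda\le2$ and $\sigma\to\infty$, this is bounded by a fixed function that is summable in $j\in\mathbb Z$ and integrable in $s$.
\end{proof}

\section*{Appendix B. Completion of the proof of Theorem~\ref{thm:mean}}

We prove \eqref{Jlim}. Pass to a subsequence along which $r$ is constant or tends to infinity, and along which $\lambda$, $\nu$, $\varrho:=b/\sqrt D$ and $\omega:=1/(w\sqrt r)$ converge. We use the same letters for the limits. Fix $s$, let $t=\tau+sw$, and work under $\P_{t,\eps}$.

Since $t/\tau\to1$, we have $\Phi_{uu}\sim\sigma^2$, $\Phi_{tu}\sim db$ and $\Phi_{tt}=-da+o(d\Lg'(\tau))=-da+o(w^{-2})$ on the segment from $(\tau,\eps)$ to $(t,\eps)$. Moreover $daw^2=1-\varrho^2$ and $dbw/\sigma=\varrho$. So, with $Z:=(G(t)-\E_{t,\eps}[G(t)])/\sigma$,
\begin{equation}\label{quad}
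 \Phi(t,\eps)-\Phi(\tau,\eps)\to-\tfrac12(1-\varrho^2)s^2,\qquad Y=\sigma\bigl(Z+\varrho s+o(1)\bigr).
\end{equation}
By Lyapunov's theorem, $Z$ converges to a standard normal variable $Z_\infty$. By \eqref{qdens}, $\E_{t,\eps}[\sum q_j]\sim r$ and $\E_{t,\eps}[V(t)]\sim\nu r$.

\paragraph{Weak limits}
We define a sum $W$ of $d$ independent, identically distributed terms, and find the limit $(Z_\infty,W_\infty)$ of $(Z,W)$.

If $r\to\infty$, let $W:=(G'(t)/\sqrt r,\,V(t)/r)$. The second coordinate has variance $O(1/r)$, so it tends to $\nu$. Differentiating the definition of $\Phi$ gives
\[
 \Phi_t=\lambda\E[G'],\qquad \Phi_{tu}=\E[G']+\lambda\Cov(G,G'),\qquad \Phi_{tt}=-4\lambda\E[V]+\lambda^2\Var(G').
\]
The centered summands of $G'/\sqrt r$ are $O(r^{-1/2})$. Hence $W_\infty=(Z_1,\nu)$, where $(Z_\infty,Z_1)$ is Gaussian with
\[
 \E[Z_1]=-\frac{(1-\varrho^2)\omega s}{\lambda},\quad \Cov(Z_\infty,Z_1)=\frac{\varrho\omega}{\lambda},\quad \Var Z_1=\frac{4\nu}{\lambda}-\frac{(1-\varrho^2)\omega^2}{\lambda^2}.
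\]
Given $Z_\infty=-\varrho s$, the variable $Z_1$ is therefore normal, possibly degenerate, with
\begin{equation}\label{cond}
 \text{mean }-\omega s/\lambda\quad\text{and variance }4\nu/\lambda-\omega^2/\lambda^2 .
\end{equation}

If $r$ is fixed, then $\ell\asymp d$, so $\tau\to\infty$, $\lambda=1$, $\nu=1/2$ and $J_0\to1$. Let $W:=\sum_jq_j\delta_{q_j}$, a random measure on $[0,1]$, with the bounded Lipschitz norm. In \eqref{qdens} we have $dC_t\to r$. So $W_\infty=\sum_{q\in\Pi}q\delta_q$, where $\Pi$ is a Poisson process on $(0,1)$ with intensity $r\dd q/q$. It is independent of $Z_\infty$. Indeed, by H\"older's inequality, the cross term in the joint characteristic function of one summand is at most a constant times
\[
 \sigma^{-1}\,\|\xi_1-\E[\xi_1]\|_4\,\|q_1\|_{4/3}=O(d^{-5/4})=o(1/d).
\]

\paragraph{A local limit}
We claim that, for bounded Lipschitz $F(y,W)$ vanishing for large $|y|$,
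\begin{equation}\label{local}
 \sigma\,\E_{t,\eps}[F(Y,W)]\to\varphi(\varrho s)\int_{\mathbb R}\E[F(y,W_\infty)\mid Z_\infty=-\varrho s]\dd y .
\end{equation}
Fix a small $\delta>0$. Write $Z=Z'+Z''$ and $W=W'+W''$, where $Z''$ and $W''$ collect the last $\lfloor\delta d\rfloor$ centered or uncentered summands of $Z$ and $W$, respectively. Given these summands, $Y$ has density $O(1/\sigma)$, and $\E\|W''\|=O(\sqrt\delta)$. So replacing $W$ by $W'$ changes the left side of \eqref{local} by $O(\sqrt\delta)$.

Now condition on the other summands. The density of $Z''$ converges uniformly to the density $\varphi_\delta$ of a centered normal variable $Z''_\infty$ with variance $\delta$. By \eqref{quad},
\begin{align*}
 \sigma\,\E_{t,\eps}[F(Y,W')]&\to\int\E\bigl[F(y,W'_\infty)\,\varphi_\delta(-\varrho s-Z'_\infty)\bigr]\dd y\\
 &=\varphi(\varrho s)\int\E\bigl[F(y,W'_\infty)\mid Z'_\infty+Z''_\infty=-\varrho s\bigr]\dd y .
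\end{align*}
Here $(Z'_\infty,W'_\infty)$ is independent of $Z''_\infty$, and has the law found above with all means, covariances and intensities multiplied by $1-\delta$. The conditional law is thus Gaussian or Poissonian, and as $\delta\to0$ it converges to the one in \eqref{local}. This proves the claim.

By \eqref{quad}, \eqref{local} and bounded convergence, the measure in $(s,Y,W)$ against which \eqref{J} integrates converges weakly, on $\{|s|,|Y|\le K\}$, to
\begin{equation}\label{limmeas}
 \varphi(s)\dd s\dd y\;\P(W_\infty\in\cdot\mid Z_\infty=-\varrho s).
\end{equation}
The integrand $\chi e^{-\lambda Y}(1-B)^{n-1}$ is bounded on this set. Since $r^{-1/2}=o(\tau)$, the event $\chi=1$ is there the event $G'(t)\le0\le G'(t-r^{-1/2})$. In each of the two cases below, $\chi$ and $\chi\,gH(t)$ converge to functions $\chi(W)$ and $\chi(W)\eta(W)$, continuously outside a null set of \eqref{limmeas}. We use the identity in \eqref{nB}, Proposition~\ref{prop:trunc} and
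\[
 \int_{\mathbb R}e^{-\lambda y}\exp(-\eta e^{-y})\dd y=\Gamma(\lambda)\eta^{-\lambda}
\]
to conclude that
\begin{equation}\label{Jfinal}
 J\to\Gamma(\lambda)\int\varphi(s)\,\E\bigl[\chi(W_\infty)\eta(W_\infty)^{-\lambda}\mid Z_\infty=-\varrho s\bigr]\dd s .
\end{equation}

\paragraph{The case $r\to\infty$}
By \eqref{Gder}, $V$ changes by a factor $1+o(1)$ over an interval of length $r^{-1/2}$. So $\chi$ becomes the indicator of $-4\nu\le Z_1\le0$, and on this event $G(t_\x)-G(t)$ becomes $Z_1^2/(8\nu)$. As $g\to\infty$, Lemma~\ref{lem:H} gives
\[
 \eta=(2\pi\nu)^{-1/2}e^{-Z_1^2/(8\nu)}.
\]
Mixing \eqref{cond} over a standard normal $s$ makes $Z_1$ centered normal with variance $4\nu/\lambda$. In particular, the endpoints $-4\nu$ and $0$ carry no mass. The two Gaussian factors in \eqref{Jfinal} cancel, and
\[
 J\to\Gamma(\lambda)(2\pi\nu)^{\lambda/2}\cdot4\nu\sqrt{\frac{\lambda}{8\pi\nu}}=J_0 .
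\]

\paragraph{The case of fixed $r$}
The quantities $G'(t)$ and $G'(t-r^{-1/2})$ are continuous functions of $W$ whose limit laws have no atoms. The generating function of $T_t$ at $0<z\le1$ is $\exp\int q^{-1}\log(1-q+qz)\,W(\mathrm dq)$, so $\Pr(T_t=r)$ is continuous in $W$ too. Also $g\to\sqrt r$ and $H(t)=\Pr(T_t=r)+o(1)$.

Pass to the odds $o=q/(1-q)$. They form a Poisson process $\mathcal O$ on $(0,\infty)$ with intensity $r\dd o/(o(1+o))$, and
\[
 \eta=\sqrt r\;e_r(\mathcal O)\prod_{o\in\mathcal O}(1+o)^{-1}.
\]
On the event $\{\max\mathcal O\le R\}$, the law of $\mathcal O$ has density $R^r\prod(1+o)^{-1}$ with respect to the Poisson process on $(0,R)$ with intensity $r\dd o/o$. The latter process has the form $x\mathbf o$, where $\mathbf o=(1,o_1,o_2,\dots)$, and $x$ is independent of $\mathbf o$ with density $rx^{r-1}R^{-r}$ on $(0,R)$. Since $e_r$ is homogeneous of degree $r$, letting $R\to\infty$ in \eqref{Jfinal} gives
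\[
 J\to\E[\chi/\eta]=\sqrt r\;\E\Bigl[\frac1{e_r(\mathbf o)}\int_0^\infty\chi(x\mathbf o)\,\frac{\mathrm dx}{x}\Bigr].
\]
Increasing $t$ by $\delta$ multiplies all the odds by $e^{-2\delta}$. So $\chi(x\mathbf o)=1$ exactly when $\log x$ lies in an interval of length $2/\sqrt r$. The limit is therefore $2\,\E[1/e_r(\mathbf o)]=\kappa_r$. It is finite because $\eta\ge c$ when $\chi=1$, by \eqref{nB}. This completes the proof of \eqref{Jlim}. \qed

\end{document}
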